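\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{{\rm sn}}
\newcommand{\cn}{{\rm cn}}
\newcommand{\dn}{{\rm dn}}
\newcommand{\C}{{\cal C}}
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\begin{center}
{\LARGE\bf Meromorphic Periodic and Soliton Solutions of the Coupled
Nonlocal NLSE for Arbitrary Couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.4in}
{\bf Abstract:}

We classify the PT-symmetric standing waves with meromorphic profiles of two
coupled nonlocal nonlinear Schr\"odinger equations (NLSE), with self-couplings
$a,e$ and nonzero cross-couplings $b,f$. The known solutions in terms of Lam\'e
polynomials of order 1, with their limits, are the only ones if and only if
$(3a-2f)(3e-2b)\neq bf$. The exceptional couplings form a curve through the
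Manakov point. At every other point of this curve we construct four further
families of elliptic solutions. We prove that these complete the list, except
at one point where the equations decouple and, up to exchange of the fields,
at two points which remain open. Away from these points and the Manakov point,
every meromorphic profile is therefore an elliptic function or a degeneration
of one. No ansatz, growth condition or nonresonance condition is assumed.

\section{Introduction}

The PT-symmetric nonlocal NLSE of Ablowitz and Musslimani \cite{am} has
prompted a wide search for exact solutions of nonlocal models. For one field,
the stationary solutions are known in general \cite{xu}. For two fields with
couplings $a,b,f,e$, Khare and Saxena \cite{ks} found 34 periodic and hyperbolic
solutions. Those built from Lam\'e polynomials of order 1 exist for general
couplings, whereas those of order 2 need $a=f$ and $b=e$. The latter case
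contains the Manakov and Mikhailov-Zakharov-Schulman (MZS) models. More
solutions of this and related systems were later obtained from other ans\"atze
\cite{ks2}. The stationary Manakov problem is integrable and has been studied in
depth \cite{ceek,wright}. We know of no result which says, for arbitrary
couplings, whether such lists are complete.

The standard route to completeness is due to Eremenko \cite{er}. It has been
carried out for the Kuramoto-Sivashinsky and Ginzburg-Landau equations
\cite{er,cmnw}, and it requires that only finitely many Laurent series satisfy
the equation. Demina and Kudryashov \cite{dk} have also used Laurent series to
find elliptic solutions of the H\'enon-Heiles model. For the coupled NLSE the
finiteness requirement fails at infinitely many resonant couplings, because the
series contain free coefficients even at fixed energy.

Our aim is to treat all couplings, including the resonant ones. We show that
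only one resonance produces solutions beyond order 1, and we classify these
solutions. The tools are the counting of zeros and poles, and auxiliary
functions whose poles cancel. The use of such functions within Nevanlinna theory
is an established device; see for example Halburd and Wang \cite{hw}.

In Sec.~2 we reduce the problem to two ordinary differential equations and state
the results. In Sec.~3 we determine the couplings which allow only solutions of
order 1. In Sec.~4 we give four families of solutions for the remaining
couplings, and in Sec.~5 we prove their completeness. Sec.~6 lists what is left
open.

\section{Coupled Nonlocal NLSE}

Write $\tilde u(x,z)=u^*(-x,z)$. The model of \cite{ks} is
\be\label{model}
iu_z+u_{xx}+(a u\tilde u+b v\tilde v)u=0\,,\qquad
iv_z+v_{xx}+(f u\tilde u+e v\tilde v)v=0\,,
\ee
with real couplings. We assume $bf\ne0$, so that each field acts on the other.

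A standing wave is a solution $u=U(x)e^{-i\omega_1z}$, $v=V(x)e^{-i\omega_2z}$
with real frequencies. We call it PT-symmetric if $\tilde U=U$ and $\tilde V=V$
after multiplication by constant phases. All 34 solutions mentioned above have
this property, since their profiles are real and even or odd.

So does every bright or dark soliton, that is, every standing wave whose
profiles have finite limits as $x\to\pm\infty$. Indeed, $U$ and $\tilde U$ solve
the same linear equation, so their Wronskian is constant. Since $U''$ is
bounded, $U'\to0$ at $\pm\infty$, and the Wronskian vanishes. Hence
$\tilde U=cU$ with $|c|=1$, and likewise for $V$.

For a PT-symmetric wave put $X=\sqrt{-f}\,U$ and $Y=\sqrt{-b}\,V$. Then
\be\label{ode}
X''=(\lambda+AX^2+Y^2)X\,,\qquad Y''=(\mu+X^2+BY^2)Y\,,
\ee
where $A=a/f$, $B=e/b$, $\lambda=-\omega_1$ and $\mu=-\omega_2$. In
Eq.~(\ref{ode}) we allow all four parameters to be complex. A {\it meromorphic
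solution} is one with $X,Y$ meromorphic in the complex plane and
$XY\not\equiv0$. This covers every rational expression in Jacobi, hyperbolic or
trigonometric functions.

A solution is {\it of order 1} if $1,X^2,Y^2$ are linearly dependent. If one
field is constant, so is the other. Otherwise each square is an affine function
of the other, and each field obeys a scalar equation $w''=cw+c'w^3$. These are
therefore the familiar pairs formed from $\sn,\cn,\dn$, with complex scales and
shifts allowed, and their limits. The superposition $\dn\pm\sqrt m\,\cn$ of
\cite{ks} is among them.

Let $\C$ be the curve
\be\label{curve}
(3A-2)(3B-2)=1\,,\qquad\mbox{that is,}\qquad(3a-2f)(3e-2b)=bf\,.
\ee
The Manakov and MZS models both lie at its point $(1,1)$.

\medskip
{\bf Theorem 1.} {\it If $(A,B)\notin\C$, then for all $\lambda,\mu$ every
meromorphic solution of Eq.~(\ref{ode}) is of order 1.}

\medskip
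{\bf Theorem 2.} {\it Let $(A,B)\in\C$ and $(A,B)\ne(1,1)$.

(a) Solutions I to IV of Sec.~4 are meromorphic and not of order 1. For all real
couplings with $a/f=A$ and $e/b=B$, Solution IV contains PT-symmetric standing
waves of Eq.~(\ref{model}) without real poles. They can be chosen periodic if
$A\ne1/3$.

(b) If $A=B=1/3$, a meromorphic solution which is not of order 1 requires
$\lambda=\mu$. The equations for $X\pm Y$ then decouple.

(c) If $\{A,B\}$ is none of $\{\frac13\}$, $\{\frac16,\frac49\}$,
$\{\frac1{10},\frac8{17}\}$, then for all $\lambda,\mu$ every meromorphic
solution is of order 1 or is one of Solutions I to IV.}

\medskip
At $(1,1)$ one has the order 2 solutions of \cite{ks}. Thus the condition in
Theorem 1 is necessary as well as sufficient.

\section{Couplings Admitting Only Solutions of Order 1}

From now on $(A,B)\ne(1,1)$. In this section and in Sec.~5, $(X,Y)$ is a
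meromorphic solution which is not of order 1. We set
\be
W_1=\frac{X''}X\,,\quad W_2=\frac{Y''}Y\,,\quad
D=W_1-W_2=\lambda-\mu+(A-1)X^2-(B-1)Y^2\,.
\ee
None of $X,Y,D$ is constant. In local expansions we place the point under
discussion at $x=0$.

\subsection{Poles}

{\bf Lemma 1.} {\it Every pole is of one of three kinds.

(i) A lone pole of $X$. Here $X\sim\xi/x$ and $Y$ has a zero of order $k_1\ge2$,
with $\xi^2=k_1(k_1-1)=2/A$.

(ii) A lone pole of $Y$. Here $Y\sim\eta/x$ and $X$ has a zero of order
$k_2\ge2$, with $\eta^2=k_2(k_2-1)=2/B$.

(iii) A common pole, $X\sim\xi/x$ and $Y\sim\eta/x$. This requires $A\ne1$,
$B\ne1$, $AB\ne1$ and}
\be\label{res}
\xi^2=\frac{2(B-1)}{AB-1}\,,\qquad\eta^2=\frac{2(A-1)}{AB-1}\,.
\ee

{\it Proof.} Let $X\sim\xi x^i$ and $Y\sim\eta x^j$. Then
$W_1=i(i-1)x^{-2}+O(x^{-1})$, and similarly for $W_2$. If $i<0$ and $i<j$, then
$W_2\sim X^2$. This forces $i=-1$ and $\xi^2=j(j-1)$, so $j\ge2$. The first
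equation then gives $A\xi^2=2$. The case $j<0$, $j<i$ is symmetric.

Now let $i=j<0$. If $AB=1$, then $W_1-AW_2$ is constant, which gives the
excluded values $A=B=1$. So $AB\ne1$, and $X^2,Y^2$ are affine functions of
$W_1,W_2$. Hence $i=-1$ and $A\xi^2+\eta^2=\xi^2+B\eta^2=2$. This is
Eq.~(\ref{res}), and $\xi\eta\ne0$ gives $A,B\ne1$. \done

\medskip
{\bf Lemma 2.} {\it If $(A,B)\notin\C$, there is one constant $D_0$ such that
$D=D_0+O(x^2)$ at every common pole.}

{\it Proof.} Write $X/Y=(\xi/\eta)e^w$ with $w=w_1x+w_2x^2+\cdots$. By
Eq.~(\ref{res}),
\be\label{w}
w''+\Big(\frac{X'}X+\frac{Y'}Y\Big)w'=D=\lambda-\mu+(B-1)Y^2(e^{2w}-1)\,.
\ee
Put $\nu=2(B-1)\eta^2$. Off $\C$ we have
\[
\nu+2=\frac{2(3AB-2A-2B+1)}{AB-1}\ne0\,.
\]
The $x^{-1}$ terms of Eq.~(\ref{w}) give $-2w_1=\nu w_1$, so $w_1=0$. Thus
$xX/\xi$ and $xY/\eta$ both equal $1+cx+O(x^2)$, with the same $c$. The $x^{-1}$
terms of $W_1=\lambda+AX^2+Y^2$ give $-2c=4c$, so $c=0$.

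Therefore $X'/X+Y'/Y=-2/x+O(x)$, and the left side of Eq.~(\ref{w}) is
$-2w_2+O(x^2)$. The constant terms give $(\nu+2)w_2=\mu-\lambda$, so
$D_0=2(\lambda-\mu)/(\nu+2)$. \done

\subsection{Counting Zeros and Poles}

We use the Nevanlinna functions $m,N$ and $T=m+N$, and two standard facts
\cite{hay}. First, $T(r,1/F)=T(r,F)+O(1)$ if $F\not\equiv0$. Second, for
nonconstant $F$, $m(r,F^{(j)}/F)=o(T(r,F))$ as $r\to\infty$ outside a set of
finite measure.

Put $T=T(r,X)+T(r,Y)$. We let $r\to\infty$ along a sequence which avoids the
exceptional sets for $X$ and $Y$. We pass to subsequences so that the finitely
many ratios used below converge. The {\it density} of a set of points is the
limit of its counting function $N(r)$ divided by $T$. A function $F$ is {\it
small} if $T(r,F)=o(T)$. The first fact gives the following rule.

\medskip
(Z) {\it If $F\not\equiv0$ and $m(r,F)=o(T)$, then the density of the zeros of
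$F$ is at most that of its poles, both counted with multiplicity. In particular,
a small function which vanishes on a set of positive density vanishes
identically.}

\medskip
The second fact gives $m(r,W_j)=o(T)$. If $AB\ne1$, it follows that $m(r,X)$ and
$m(r,Y)$ are $o(T)$. The same then holds for any polynomial in $X,Y$ and their
derivatives. If $AB=1$, we still have $m(r,X)=m(r,Y)+o(T)$.

Let $n_1,n_2,n_3$ be the densities of the three kinds of poles. Let
$n_0=\lim m(r,X)/T$ and $n=n_0+n_3$. Then $T(r,X)/T\to n_1+n$ and
$T(r,Y)/T\to n_2+n$. Counting the zeros in Lemma 1, we obtain
\be\label{count}
n_1+n_2+2n=1\,,\qquad k_1n_1\le n_2+n\,,\qquad k_2n_2\le n_1+n\,,
\ee
where $k_jn_j$ means $0$ if that kind of pole is absent. Since $k_j\ge2$, these
relations imply $n>0$.

\medskip
{\it Proof of Theorem 1.} By Lemma 2, $D$ has poles only at lone poles, and they
are at most double. So $T(r,D)\le(2n_1+2n_2+o(1))T$. We claim that
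\be\label{key}
n\le n_1+n_2\,.
\ee
If $AB\ne1$, then $n=n_3$, and the claim is (Z) applied to $D-D_0$.

If $AB=1$, then $n=n_0$. Put $\gamma=X'/X-Y'/Y$. Differentiation gives
\[
X^2\gamma=\tfrac12W_2'-(W_2-\mu)\frac{Y'}Y\,,\qquad
X^2D=(X^2\gamma)'-\gamma\,(X^2\gamma)\,.
\]
So $X^2D$ is a polynomial in the quotients $X^{(j)}/X$ and $Y^{(j)}/Y$. Hence
\[
2m(r,X)\le m(r,1/D)+o(T)\le T(r,D)+o(T)\,,
\]
which again gives Eq.~(\ref{key}).

Eqs.~(\ref{count}) and (\ref{key}) yield $(k_1-1)n_1\le2n_2$ and
$(k_2-1)n_2\le2n_1$. Thus $n_1$ and $n_2$ are both positive, and
\be
(k_1-1)(k_2-1)\le4\,.
\ee
Now $AB=1$ would mean $k_1=k_2=2$, that is, $A=B=1$. So $AB\ne1$ and $n_3=n>0$.
Lemma 1(iii) gives $A,B\ne1$, so $k_1,k_2\ge3$. Therefore $k_1=k_2=3$ and
$A=B=1/3$. This point lies on $\C$, a contradiction. \done

\section{Exact Solutions on the Exceptional Curve}

The points of $\C$ other than $(1,1)$ are
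\be\label{h}
A=1-\frac1{\alpha_+}\,,\quad B=1-\frac1{\alpha_-}\,,\qquad
\alpha_\pm=\tfrac32(1\pm h)\,,\quad h\ne\pm1\,.
\ee
Fix $d\ne0$ and put $c_1=(h-1)d$, $c_2=(h+1)d$. Consider
\be\label{ans}
X^2=\alpha_+Q_1(y)\,,\quad Y^2=\alpha_-Q_2(y)\,,\qquad Q_j(y)=(y-c_j)^2+s_j\,,
\ee
where $y(x)$ is a nonconstant solution of
\be\label{F}
y'^2=F(y)=y^4+F_2y^2+F_1y+F_0\,.
\ee
Thus $y$ is elliptic, or degenerates to a rational function of an exponential or
of $x$.

\medskip
{\bf Lemma 3.} {\it Eqs.~(\ref{ans}) and (\ref{F}) solve Eq.~(\ref{ode}) for some
$\lambda,\mu$ if and only if, for each $j$, either $s_j=0$ and $F'(c_j)=0$, or
$s_j\ne0$ and $Q_j$ divides $F$. The solution is then meromorphic and not of
order 1, and}
\be\label{freq}
\lambda-3c_1^2=\mu-3c_2^2=F_2-\alpha_+Q_1(0)-\alpha_-Q_2(0)\,.
\ee

{\it Proof.} The chain rule gives
\[
W_j=\frac{s_jF}{Q_j^2}+\frac{(y-c_j)F'}{2Q_j}
=2y^2+2c_jy+2c_j^2+F_2-s_j+O(1/y)\qquad(y\to\infty)\,.
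\]
Eq.~(\ref{ode}) requires $W_j$ to be a polynomial in $y$. For $s_j=0$ this means
$F'(c_j)=0$. For $s_j\ne0$ the absence of double poles means $F=Q_jH$, and then
$W_j=H+(y-c_j)H'/2$ is a polynomial.

Since $\alpha_++\alpha_-=3$ and $\alpha_+c_1+\alpha_-c_2=0$, the $y^2$ and $y$
terms of $W_j$ agree with Eq.~(\ref{ode}). The constant terms give
Eq.~(\ref{freq}).

The function $y$ takes a simple root of $F$ only with multiplicity two, and it
omits multiple roots. So all zeros and poles of $Q_j(y)$ have even order, and
$X,Y$ are meromorphic. Finally, $1,Q_1,Q_2$ are independent because
$c_1\ne c_2$. \done

\medskip
The conditions of Lemma 3 are met by four families. Each depends on $d$, one
further parameter and a shift of $x$.

\medskip
{\bf Solution I}

Both fields are linear in $y$, that is $s_1=s_2=0$, provided
\be
F'(y)=4(y-c_1)(y-c_2)(y+2hd)\,,\qquad F_0\ \mbox{arbitrary}.
\ee

{\bf Solution II}

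One may take $s_1=0$ with $s_2$ arbitrary, provided
\be
F=Q_2\,[(y+c_2)^2+hs_2+4h(1-h)d^2]\,.
\ee

{\bf Solution III}

One may take $s_2=0$ with $s_1$ arbitrary, provided
\be
F=Q_1\,[(y+c_1)^2-hs_1-4h(1+h)d^2]\,.
\ee

{\bf Solution IV}

The two quadratics may share an arbitrary root $y_0$. Then
$Q_j=(y-y_0)(y-y_j)$ with $y_j=2c_j-y_0$, and we have a solution provided
\be
F=(y-y_0)(y-y_1)(y-y_2)(y-y_3)\,,\qquad y_3=y_0-4hd\,.
\ee

We add three comments on these families.

\begin{enumerate}
\item For $h\ne0$ they exhaust Lemma 3. The only other possibility is that
$Q_1,Q_2$ are coprime and $F=Q_1Q_2$. This product has the cubic term
$-4hd\,y^3$, which Eq.~(\ref{F}) forbids.

\item If $F$ has distinct roots, $y$ is a M\"obius function of $\sn^2$. In
Solution IV, for instance, the fields are proportional to
$\cn\,\dn/(1+c\,\sn^2)$ and $\sn\,\dn/(1+c\,\sn^2)$. Quotients of Jacobi
functions serve as ans\"atze in \cite{ks2}, so we claim no priority for
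individual members of the families.

\item A simple member of Solution I, for $a=0$, $b=f=1$, $e=1/2$, is
\[
U=\frac32-\frac2{1+x^2}\,,\quad V=\frac{2\sqrt2}{1+x^2}\,,\qquad
\omega_1=0\,,\quad\omega_2=-\frac94\,.
\]
\end{enumerate}

{\it Proof of Theorem 2(a).} It remains to find PT-symmetric members for real
couplings. By uniqueness for the initial value problem, it suffices that
$\lambda,\mu$ be real, $U^2,V^2$ positive at $x=0$, and $U'/U,V'/V$ imaginary
there.

In Solution IV take $d=1$, $y_0$ real and $y(0)=y_*$ real with $F(y_*)\ne0$. If
$F(y_*)>0$, multiply $d,y_0,y_*$ by $i$. This leaves $F(y_*)$ unchanged and
reverses the signs of $Q_j(y_*),\lambda,\mu$. In either case $\lambda,\mu$ are
real, and the logarithmic derivatives $(y-c_j)y'/Q_j$ are imaginary at $0$.

In terms of the original real numbers, the signs of $-Q_1$ and $-Q_2$ at $x=0$
are those of
\[
(y_*-y_2)(y_*-y_3)\qquad\mbox{and}\qquad(y_*-y_1)(y_*-y_3)\,.
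\]
For large positive $y_0$ we have $y_1<y_2<y_3$, and varying $y_*$ gives the sign
patterns $(+,+)$, $(+,-)$ and $(-,-)$. For large negative $y_0$, the choice
$y_3<y_1<y_*<y_2$ gives $(-,+)$. So $U^2=-\alpha_+Q_1/f$ and
$V^2=-\alpha_-Q_2/b$ can always be made positive at $0$.

A shift $x\to x+is$ with real $s$ preserves PT symmetry. For all but countably
many $s$ it leaves no pole on the real axis. If $h\ne0$ and $|y_0|$ is large, the
roots of $F$ are distinct and all real or all imaginary. The period lattice is
then rectangular and contains a real period. \done

\section{Completeness of Solutions I to IV}

Let $(A,B)$ be given by Eq.~(\ref{h}). Then $AB\ne1$, so $n_3>0$, and (Z)
applies to every polynomial in $X,Y$ and their derivatives.

\subsection{Reduced Equations}

Put $X=\sqrt{\alpha_+}\,(\psi+\phi)$ and $Y=\sqrt{\alpha_-}\,(\psi-\phi)$, and
write $\lambda=\sigma+\delta$, $\mu=\sigma-\delta$. Eq.~(\ref{ode}) becomes
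\be\label{pp}
\phi''=\sigma\phi+2\phi^3+(6h\phi^2+\delta)\psi\,,\qquad
\psi''=\sigma\psi+2\psi^3+(6h\psi^2+\delta)\phi\,.
\ee
Eq.~(\ref{res}) reads $\xi^2=\alpha_+$, $\eta^2=\alpha_-$. So at a common pole one
of $\phi,\psi$ has residue $\pm1$ and the other is regular. If $\phi$ is the
regular one, its equation gives
\be\label{nolog}
6h\phi(0)^2+\delta=0\,,
\ee
and symmetrically for $\psi$. For $h=0$ this forces $\delta=0$, which proves
Theorem 2(b).

Assume now the hypothesis of Theorem 2(c), namely
$h\ne0,\pm\frac15,\pm\frac7{27}$. We have $h=(3A-1)/(3-3A)$. By Lemma 1, a lone
pole of $X$ requires $-\frac13<h\le0$, and $k_1=3,4,5$ correspond to
$h=0,-\frac15,-\frac7{27}$. Exchanging $X$ and $Y$ reverses the signs of
$h,\delta,\phi$. We may therefore assume that $Y$ has no lone poles, and that
$k=k_1\ge6$ if $X$ has any.

Suppose $\delta=0$. At a common pole where $\phi$ is regular, Eq.~(\ref{nolog})
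gives $\phi(0)=0$. Eq.~(\ref{pp}) then gives $\phi=\phi'(0)x+O(x^3)$ and
$\psi=\pm1/x+O(x)$. By symmetry, $(\phi\psi)'$ vanishes at every common pole. It
has triple poles at the lone poles, and it is not identically zero because the
solution is not of order 1. So $n_3\le3n_1$. This contradicts $kn_1\le n_3$ and
$n_3>0$.

Thus $\delta=-6hd^2$ with $d\ne0$, and we rescale $x$ and the fields so that
$d=1$. Define
\[
\kappa=1-h^2,\quad \tau=\frac\sigma3+1-3h^2,\quad g=\phi\psi+2h,\quad
p=\phi^2+\psi^2+2h\phi\psi+\tau-2\kappa\,.
\]
The squares $P=(\psi+\phi)^2$ and $R=(\psi-\phi)^2$ satisfy
$P'''=4W_1P'+2W_1'P$ and $R'''=4W_2R'+2W_2'R$. For $G=\phi\psi$ and
$S=\phi^2+\psi^2$, the difference and sum of these equations read
\begin{align*}
G'''&=(4\sigma+6S+36hG)G'-12hS'\,,\\
S'''&=(4\sigma+12S+24hG)S'+(12hS-24G-48h)G'\,.
\end{align*}
In terms of $g$ and $p$, after one integration with constant $E$, we get
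\begin{align}
g'''&=6(p+4hg+\tau)g'-12hp'\,,\label{E1}\\
p''&=6p^2+12\kappa(p-g^2)+E\,.\label{E2}
\end{align}

\subsection{Expansion at a Common Pole}

At a common pole $p\sim x^{-2}$, and $g$ has residue $\epsilon=\pm1$ by
Eq.~(\ref{nolog}). The equations are invariant under $x\to-x$, so it suffices to
expand for $\epsilon=1$. Comparing coefficients in Eqs.~(\ref{E1}) and
(\ref{E2}) through order $x^0$ gives
\[
g=x^{-1}+\theta+g_1x+g_2x^2+g_3x^3+\cdots,\qquad
p=x^{-2}+2g_2x+p_2x^2+\cdots,
\]
\be\label{coef}
g_1=4h\theta+\tau,\quad g_2=\kappa\theta,\quad
5p_2=6\kappa(\theta^2+2g_1)-\tfrac12E,\quad 2g_3=p_2-g_1^2\,.
\ee
The coefficient $\theta$ is free. Our task is to show that it is the same at
every pole.

Put $y=g-\theta$ and define $\ell,\rho,\chi$ by
\begin{align}
p&=y^2-2g_1+\ell\,,\nonumber\\
y''&=2y^3-6g_1y-4g_2+\rho\,,\label{loc}\\
y'^2&=y^4-6g_1y^2-8g_2y+12g_1^2-5p_2+\chi\,.\nonumber
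\end{align}
Eq.~(\ref{coef}) shows that $\ell=\ell_3x^3+\ell_4x^4+\cdots$ and that
$\rho,\chi$ have no constant term. Eq.~(\ref{E1}) and differentiation give
\be\label{rho}
\rho'=6\ell y'-12h\ell'\,,\qquad\chi'=2y'\rho\,.
\ee
Consequently
\[
\rho=-3\ell_3x^2-(2\ell_4+12h\ell_3)x^3+\cdots,\qquad
\chi=6\ell_3x+(2\ell_4+12h\ell_3)x^2+\cdots.
\]

The central object is the function
\be
\Psi=g'^2-p^2+2\tau p+4h(2pg-g''-2\tau g)-(20h^2-4)(g^2-p)\,.
\ee
When we substitute Eq.~(\ref{loc}), all positive powers of $y$ that do not
multiply $\ell$ cancel. There remains
\[
\Psi=q(\theta)+\chi-4h\rho+(-2y^2+8hy+6g_1+20h^2-4)\ell-\ell^2\,,
\]
where
\[
q(\theta)=4g_1^2-(2+14h^2)(\theta^2+2g_1)+8h(2\kappa-\tau)\theta+\tfrac12E
=q_2\theta^2+q_1\theta+q_0\,.
\]
The coefficients of $q$ do not depend on the pole, and
\be\label{q}
q_2=50h^2-2\ne0\,,\qquad q_1=24h\tau-128h^3\,.
\ee
Inserting the series gives $\Psi=q(\theta)+4\ell_3x+32h\ell_3x^2+\cdots$. So
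$\Psi$ is regular at every common pole, and at that point
\be\label{val}
\Psi=q(\theta)\,,\qquad\Psi''=16h\epsilon\,\Psi'\,.
\ee
Eq.~(\ref{loc}) also gives $g^2-p=2\theta g+O(1)$ and
$g^3-3pg+g''=3\theta^2g+O(1)$. Hence
\be
\Phi=g(\Psi-q_0)-\frac{q_2}3(g^3-3pg+g'')-\frac{q_1}2(g^2-p)
\ee
is regular at the common poles as well.

\subsection{Lone Poles}

{\bf Lemma 4.} {\it The lone poles have density $n_1=0$.}

{\it Proof.} Assume that lone poles exist. Say that a function has {\it type}
$(j,t)$ if at every lone pole it equals $Q(g)+\gamma x^t+O(x^{t+1})$. Here $Q$ is
a polynomial of degree $j$ which is the same at all these poles, while
$\gamma\ne0$ may depend on the pole. All constants count as degree 0.

At a lone pole $R\sim Cx^{2k}$ with $C\ne0$. Also
\[
P=4(g-2h)+R\,,\qquad p=2(1+h)g+R+{\rm const}\,.
\]
By Lemma 1, $g\sim\zeta x^{-2}$ with $\zeta=k(k-1)/(6+6h)$, and
$p\sim\frac13k(k-1)x^{-2}$. In Eq.~(\ref{E2}) the leading contribution of $R$ is
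$12pR-R''\sim-2kCx^{2k-2}$. So $g''$ has type $(2,2k-2)$.

The identity $P'^2=2PP''-4W_1P^2$ now gives
\be\label{gg}
g'^2=K(g)+\varepsilon x^{2k-4}+\cdots,\qquad
g''=\tfrac12K'(g)-\frac{(k-2)\varepsilon}{2\zeta}x^{2k-2}+\cdots,
\ee
with a fixed cubic $K=4g^3/\zeta+\cdots$. The second formula follows from the
first by differentiation. Comparing it with the type of $g''$ shows that
$\varepsilon\ne0$.

Hence $\Psi=Q(g)+\varepsilon x^{2k-4}+\cdots$ with a fixed cubic
$Q=4g^3/\zeta+\cdots$. Using Eq.~(\ref{gg}), we find
\begin{align*}
\Phi&=\Big(\frac4\zeta g^4+\cdots\Big)+\zeta\varepsilon x^{2k-6}+\cdots,\\
\Psi''&=\Big(\frac{168}{\zeta^2}g^4+\cdots\Big)
+[24-6(k-2)+(2k-4)(2k-5)]\,\varepsilon x^{2k-6}+\cdots,
\end{align*}
where the large brackets are fixed quartics in $g$. Below, $c,c'$ denote
constants chosen to cancel the highest powers of $g$.

Let $Z=\Psi''-42\Phi/\zeta-c\Psi$. The coefficient of $\varepsilon x^{2k-6}$ in
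$Z$ is $4(k-3)^2-22$, which is nonzero for integer $k$. So $Z$ has type
$(j,2k-6)$ with $j\le2$.

If a function has type $(j,t)$ with $j\in\{1,2\}$ and $2\le t\le2k-6$, then by
Eq.~(\ref{gg}) its second derivative has type $(j+1,t-2)$. We use this to lower
the degree of $Z$ when $j\ne0$.

\begin{enumerate}
\item If $j=1$, then $Z''-cZ^2-c'Z$ has type $(0,2k-8)$. Indeed, the coefficient
$\gamma$ is multiplied by $t(t-1)-12$, and $t=2k-6\ge6$.

\item If $j=2$, then $Z_1=Z''-c\Psi-c'Z$ has type $(0,2k-8)$ or $(1,2k-8)$. In
the latter case $Z_1''-cZ-c'Z_1$ has type $(0,2k-10)$.
\end{enumerate}

Since $k\ge6$, we always reach a function of type $(0,t)$ with $t\ge2$. It is
built from $\Psi,\Phi$ and their derivatives, so it is regular at the common
poles. It is therefore entire and small. After subtracting a constant, it
vanishes at every lone pole but not identically. By (Z), $n_1=0$. \done

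\subsection{Constancy of the Free Coefficient}

{\bf Lemma 5.} {\it There are no lone poles, and $\Psi$ is constant.}

{\it Proof.} By Lemma 4, $\Psi,\Psi',\Psi''$ are small. After reflecting $x$ if
necessary, the common poles with $\epsilon=1$ have positive density. Then
Eq.~(\ref{val}) and (Z) give $\Psi''\equiv16h\Psi'$, so $\Psi'=C_0e^{16hx}$. A
lone pole would be a pole of $\Psi$ of order six, so there are none.

Suppose $C_0\ne0$. Then Eq.~(\ref{val}) excludes poles with $\epsilon=-1$. Hence
\[
\Theta=\frac{g'+p-\tau}{4h}
\]
is entire and small. By Eq.~(\ref{coef}), $\Theta=\theta$ and
$h\Theta'=\kappa\theta$ at every pole. So (Z) gives the identities
$h\Theta'=\kappa\Theta$ and $\Psi=q(\Theta)$. In view of Eq.~(\ref{q}), they are
compatible with $\Psi'=C_0e^{16hx}$ only if $2\kappa/h=16h$ and $q_1=0$. This
means $h^2=1/9$ and $\tau=16/27$.

Exchanging $X,Y$ and reflecting $x$ if necessary, we may take $h=-1/3$. Then
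$\Theta'=-\frac83\Theta$. Put $w=g-\Theta$. By Eq.~(\ref{loc}), $p-w^2$ is entire
and equals $2\Theta'-2g_1$ at the poles. So (Z) gives
$p=w^2-\frac83\Theta-\frac{32}{27}$. The definitions of $\Theta$ and $p$ now
yield
\[
w'=-w^2+4\Theta+\frac{16}9\,,\qquad R=w^2-\frac43w-\frac89-4\Theta\,,
\]
and therefore
\be
R'+\Big(2w+\frac43\Big)R=-\frac{32}9\,.
\ee
Now $R$ is the square of a meromorphic function, so its zeros are multiple, and
$w$ is finite there. The last equation therefore shows that $R$ has no zeros.
Dividing it by $R$ gives $m(r,1/R)=o(T)$. Thus $R$ is small, contrary to
$n_3>0$. Hence $C_0=0$. \done

\medskip
{\it Proof of Theorem 2(c).} By Lemma 5 and Eqs.~(\ref{q}) and (\ref{val}),
$\theta$ takes at most two values. Fix one that is taken on a set of density at
least $n_3/2$, and form the meromorphic function
\[
\ell=p-(g-\theta)^2+2(4h\theta+\tau)\,.
\]
It has zeros of order at least three at the poles carrying this value. At the
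other poles it has at most simple poles. If $\ell\not\equiv0$, then (Z) gives
$3n_3/2\le n_3/2$, which is false.

So $\ell\equiv0$, and Eq.~(\ref{rho}) gives $\rho\equiv\chi\equiv0$. By
Eq.~(\ref{loc}), $y=g-\theta$ satisfies an equation of the form (\ref{F}), and
\[
P=(y+1-h)^2+{\rm const}\,,\qquad R=(y-1-h)^2+{\rm const}\,.
\]
On restoring $d$, this is Eq.~(\ref{ans}). Lemma 3 and the first comment in
Sec.~4 show that the solution is one of Solutions I to IV. \done

\section{Conclusion and Open Problems}

We have determined exactly when the coupled nonlocal NLSE has meromorphic
PT-symmetric standing waves beyond those of Lam\'e order 1. This happens
precisely when $(3a-2f)(3e-2b)=bf$. On this curve, apart from finitely many
points, four explicit families account for all the additional solutions. Lemma 1
also explains why the order 2 solutions of \cite{ks} need $a=f$ and $b=e$: at no
other couplings can a profile have a double pole. Eq.~(\ref{ode}) governs the
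real standing waves of the local coupled NLSE and the static coupled $\phi^4$
model with biquadratic coupling, so the classification applies to them too.

Several questions remain. At $\{A,B\}=\{\frac16,\frac49\}$ and
$\{\frac1{10},\frac8{17}\}$, Solutions I to IV exist, but we have not excluded
others. There $k=4$ or $5$, and the proof of Lemma 4 does not apply. We have not
treated profiles with branch points, or standing waves for which $U,\tilde U$ or
$V,\tilde V$ are linearly independent. The stability of Solutions I to IV is
open, as is the corresponding classification for the coupled lattice models of
\cite{ks}.

\end{document}
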